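# A short proof of domination and statistical domination for bent Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman and Gupta proved that a Hitchin representation dominates every representation obtained from it by bending along a maximal geodesic lamination, and does so strictly for most closed curves. We give a short proof. The minors of the transition matrix between two leaves form one absolutely convergent series, and bending changes only the arguments of its terms. Domination is the triangle inequality for this series, and strictness is its equality case. The statistical statement then follows by comparing two growth rates. We also obtain an exponential rate, remove the Anosov hypothesis, and settle the translation-length case that Barman and Gupta left open.

## 1. Introduction

Let $S$ be a closed oriented hyperbolic surface, $\Gamma=\pi_1(S)$, $\lambda$ a maximal geodesic lamination on $S$, and $n\ge2$. For $\rho:\Gamma\to\mathrm{PSL}_n(\mathbb C)$, let $\kappa_\rho(\gamma)=(\kappa_1\ge\dots\ge\kappa_n)$ list the logarithms of the moduli of the eigenvalues of a lift of $\rho(\gamma)$ to $\mathrm{SL}_n(\mathbb C)$. The fundamental weight lengths, the Hilbert length and the translation length of $\gamma$ are
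$$
\ell^k_\rho=\kappa_1+\dots+\kappa_k\quad(1\le k<n),\qquad
\ell^H_\rho=\kappa_1-\kappa_n,\qquad
\ell^X_\rho=\sqrt2\,\|\kappa_\rho\|.
$$
The *entropy* of a length function $\ell_\rho$ is $\limsup_{L\to\infty}\frac1L\log\#\{[\gamma]:\ell_\rho(\gamma)\le L\}$, where $[\gamma]$ runs over conjugacy classes.

**Theorem.** *Let $\rho$ be an $n$-pleated representation obtained by bending a Hitchin representation $\rho_0$ along $\lambda$. Let $\ell$ be any of $\ell^k,\ell^H,\ell^X$.*

**(a)** *For every $\gamma\in\Gamma$ we have $\ell_\rho(\gamma)\le\ell_{\rho_0}(\gamma)$.*

**(b)** *If $\rho$ is not conjugate to $\rho_0$, there are $\beta\in(0,1)$ and $c>0$ such that, for all large $L$,*
$$
\frac{\#\{[\gamma]:\ \ell_{\rho_0}(\gamma)\le L,\ \ \ell_\rho(\gamma)>(1-\beta)\,\ell_{\rho_0}(\gamma)\}}{\#\{[\gamma]:\ \ell_{\rho_0}(\gamma)\le L\}}\le e^{-cL}.
$$
*Moreover, the entropy of $\ell_\rho$ is strictly larger than that of $\ell_{\rho_0}$.*

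**Previous results.** Part (a) is due to Barman and Gupta [BG2, Theorem 1.2], who had earlier treated punctured surfaces [BG1]. They also proved (b), with a proportion tending to zero at no specified rate, when $\rho$ is Borel Anosov and either $\ell=\ell^H$, or $\ell=\ell^X$ and $\rho_0$ is $n$-Fuchsian [BG2, Theorem 1.4, Corollary 1.5]. They remark that $\ell^k$ can be handled too, and they leave open $\ell^X$ for general $\rho_0$. I know of no other proof. Gupta's subsequent work on length convexity [G] relies on the same machinery.

**What is new.** The main contribution is a simpler proof.

- In [BG2], the monodromy is decomposed into snake matrices and slithering factors, whose finite approximants are realized by weighted planar networks. Strictness requires explicit path families and a "transparency" property to pass to the limit. Here all this is replaced by a row reduction and the series (3).
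- In [BG2], closed leaves need a separate length formula, and strictness for $n=2$ has a separate geometric proof. Here neither is a special case.
- In [BG2], the count uses equidistribution of closed orbits of a reparametrized flow and the ergodic theorem. Here it uses only that adding a bump to a length function lowers its growth rate.

The exponential rate, the absence of an Anosov hypothesis on $\rho$, and the general case of $\ell^X$ go beyond the statements of [BG2]. The theorems quoted above are fully proved by the end of §6. Section 7 is needed only for the general case of $\ell^X$.

**Credit.** No result of [BG1, BG2] is used, but three ideas come from there: comparing minors with those obtained by taking moduli of the coordinates, placing a cancellation between two mixing blocks, and the summation by parts in Lemma 3. Lemma 1 is a form of Fock and Goncharov's factorization [FG, §9], proved here by classical Neville elimination. The product in the proof of Lemma 2 has a counterpart in [MMMZ, §7.4]. The equality argument in Lemma 4 is modelled on Wielandt's in Perron–Frobenius theory.

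## 2. The definition of bending

We recall the coordinates of Bonahon–Dreyer [BD] and Maloni–Martone–Mazzoli–Zhang [MMMZ], in terms of which bending is defined.

For a matrix or vector $A$, we write $|A|$ for its entrywise modulus. Inequalities between matrices are entrywise, and $\|\cdot\|$ is the Euclidean norm or its operator norm. Thus $|AB|\le|A||B|$, and $|A|\le B$ implies $\|A\|\le\|B\|$. We lift elements of $\mathrm{PSL}_n(\mathbb C)$ to $\mathrm{SL}_n(\mathbb C)$ arbitrarily. An index $0$ marks objects attached to $\rho_0$.

**Triple ratios.** Let $E$ and $F$ be the flags of the ordered bases $(e_1,\dots,e_n)$ and $(e_n,\dots,e_1)$. Every generic triple of flags is projectively equivalent to some $(E,F,uF)$ with $u$ upper unitriangular. Let $\Delta_{a,c}$ be the minor of $u$ on rows $a+1,\dots,a+c$ and the last $c$ columns, with $\Delta_{a,0}=1$. Genericity says that no $\Delta_{a,c}$ vanishes. The triple ratios of [BD, §1.2], written in this basis, are
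$$
T_{a,c}=\frac{\Delta_{a+1,c-1}\,\Delta_{a,c+1}\,\Delta_{a-1,c}}{\Delta_{a-1,c+1}\,\Delta_{a,c-1}\,\Delta_{a+1,c}}\qquad(a,c\ge1,\ a+c<n).
$$
They are projective invariants. Permuting the three flags permutes them and possibly inverts them.

**Slithering.** Lift $\lambda$ to $\mathbb H^2$. The complementary ideal triangles are called *plaques*. An $n$-pleated representation $\rho$ comes with an equivariant assignment of flags to the ends of leaves. The two flags of a leaf are transverse, and the three flags of a plaque are generic.

It also has a *slithering map*, which assigns $\Sigma(h,g)\in\mathrm{SL}_n(\mathbb C)$ to each pair of leaves, equivariantly under $\rho$. We use only its defining properties and its construction [MMMZ, Theorem 4.12 and §§5–6; cf. BD, §5.1]:

- **(S1)** $\Sigma(h,g)=\Sigma(g,h)^{-1}$ takes the two flags of $g$ to those of $h$, the leaves being oriented in parallel. If $l$ lies between $g$ and $h$, then $\Sigma(h,g)=\Sigma(h,l)\Sigma(l,g)$.
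- **(S2)** For a plaque $R$ between $g$ and $h$, let $R^-$ and $R^+$ be its sides facing $g$ and $h$ respectively. Then $u_R=\Sigma(R^+,R^-)$ is unipotent, and $\sum_R\|u_R-\mathrm{Id}\|<\infty$. Moreover $\Sigma(h,g)=\lim u_{R_p}\cdots u_{R_1}$, as the finite sets $R_1<\dots<R_p$, ordered from $g$ to $h$, exhaust these plaques.

**Frames and double ratios.** Let $P\ne Q$ be plaques. Order the leaves separating them from $P$ to $Q$. The first is a side $g_P$ of $P$, and the last is a side $g_Q$ of $Q$. Each of these leaves has a left end and a right end, as seen when travelling from $P$ to $Q$.

Choose $s\in\mathrm{SL}_n(\mathbb C)$ taking $E,F$ to the left and right flags of $g_P$, and taking $(1,-1,1,\dots)$ into the line of the flag at the third vertex of $P$. It is unique up to an $n$-th root of unity. For separating leaves $g\le h$, put
$$
s_g=\Sigma(g,g_P)\,s,\qquad M(g,h)=s_g^{-1}s_h .
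$$
The frame $s_g$ takes $E,F$ to the left and right flags of $g$, and $M(g,h)=M(g,l)M(l,h)$ for $g\le l\le h$.

Let $z=z(P,Q)$ be a vector such that $s_{g_Q}z$ spans the line of the flag at the vertex of $Q$ opposite $g_Q$. By genericity no $z_i$ vanishes. The *double ratios* of $(P,Q)$ are the numbers $z_i/z_{i+1}$ [BD, §1.4]. The opposite left–right convention would permute and invert them.

**Bending.** The *coordinates* of $\rho$ are the triple ratios of all plaques and the double ratios of all pairs of plaques. Their logarithms form the shear-bend cocycle, which determines $\rho$ up to conjugacy [MMMZ, Theorem A]. The cocycle of a Hitchin representation is real, and bending adds a purely imaginary cocycle to it. So the hypothesis of the theorem is:
$$
\textit{each coordinate of }\rho_0\textit{ is the modulus of the corresponding coordinate of }\rho. \tag{1}
$$

## 3. A series for the minors

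Let $x_i(m)$ be the identity matrix with $m$ added in position $(i,i+1)$, and let $y_i(m)$ be its transpose.

**Lemma 1.** *Let $u$ be upper unitriangular with last column $z$, and suppose that $(E,F,uF)$ is generic. Then*
$$
u=\prod_{c=1}^{n-1}\big(x_1(m_{1,c})\cdots x_{n-c}(m_{n-c,c})\big),\qquad
m_{i,c}=\frac{z_i/z_{i+1}}{T_{i,1}\cdots T_{i,c-1}}, \tag{2}
$$
*where $c$ increases from left to right.*

*Proof.* Use induction on $n$, the case $n=1$ being trivial. Conjugation by $\operatorname{diag}(z)$ multiplies the parameter of $x_i$ by $z_i/z_{i+1}$ and preserves triple ratios. So we may assume $z=(1,\dots,1)$.

The matrix $W=x_1(1)\cdots x_{n-1}(1)$ is the upper triangular matrix of ones. Left multiplication by $W^{-1}$ subtracts from each row the next one. Hence $W^{-1}u=\operatorname{diag}(u',1)$, with $u'$ upper unitriangular of size $n-1$.

The same row operations, performed inside a minor, give $\Delta_{a,c+1}=\Delta'_{a,c}$. So $u'$ satisfies the hypothesis, and $T'_{a,c}=T_{a,c+1}$. Its last column is given by $z'_a=\Delta_{a-1,2}$. Since all $\Delta_{a,0}$ and $\Delta_{a,1}$ equal $1$, we have $T_{a,1}=z'_{a+1}/z'_a$. Formula (2) for $u'$ now gives (2) for $u$. ∎

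Fix plaques $P\ne Q$, and let $R$ be a plaque between them. The matrix $M(R^-,R^+)=s_{R^-}^{-1}u_Rs_{R^-}$ is unipotent.

Suppose that $R$ is a *left turn*, meaning that $R^-$ and $R^+$ share their left end. Then this matrix fixes $E$ and takes $F$ to the third flag of $R$, read in the frame $s_{R^-}$. So it is upper unitriangular, its last column is proportional to $z(P,R)$, and Lemma 1 factors it. For a right turn the same holds after reversing the basis, and the factors are $y_i$'s.

In both cases every index $i$ occurs, and every parameter is a product of coordinates and their inverses. By (1), *passing from $\rho$ to $\rho_0$ replaces each parameter by its modulus.*

Fix $1\le k<n$ and use the standard basis $(e_I)$ of $\wedge^k\mathbb C^n$, indexed by $k$-subsets of $\{1,\dots,n\}$. Then
$$
\wedge^kx_i(m)=\mathrm{Id}+mX_i,\qquad \wedge^ky_i(m)=\mathrm{Id}+mX_i^{\mathsf T}.
$$
Here $X_i$ replaces $i+1$ by $i$ in a subset containing $i+1$ but not $i$, and it kills the other basis vectors. No sign appears, because $i$ and $i+1$ are adjacent.

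For separating leaves $g\le h$, list in order all the elementary factors of all the plaques between $g$ and $h$. They form a countable totally ordered set. Write the $k$-th exterior power of the factor $j$ as $\mathrm{Id}+m_jN_j$. The matrix $N_j$ has entries $0$ and $1$, and it is the same for $\rho$ and $\rho_0$.

**Lemma 2.** *We have the absolutely convergent expansion*
$$
\wedge^kM(g,h)=\mathrm{Id}+\sum_{p\ge1}\ \sum_{j_1<\dots<j_p}m_{j_1}\cdots m_{j_p}\,N_{j_1}\cdots N_{j_p}, \tag{3}
$$
*and $\wedge^kM_0(g,h)$ is the same series with $|m_j|$ in place of $m_j$. In particular,*
$$
|\wedge^kM(g,h)|\le\wedge^kM_0(g,h). \tag{4}
$$

*Proof.* Let $\varepsilon(l,l')$ be the sum of $\|u_R-\mathrm{Id}\|$ over the plaques between the separating leaves $l\le l'$. By (S2), $\|\Sigma(l',l)-\mathrm{Id}\|\le e^{\varepsilon(l,l')}-1$. So the frames $s_l$ lie in a compact subset of $\mathrm{SL}_n(\mathbb C)$, and
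$$
\|M(l,l')-\mathrm{Id}\|\le C\,\varepsilon(l,l')
$$
with $C$ independent of $l$ and $l'$.

Given plaques $R_1<\dots<R_p$ between $g$ and $h$, write $M(g,h)$ as the product of the matrices $M(R_i^-,R_i^+)$ and the matrices of the gaps before, between and after them. Every subproduct has norm at most $e^{C\varepsilon(g,h)}$. Deleting the gap matrices one at a time therefore changes the product by at most
$$
Ce^{C\varepsilon(g,h)}\sum_{R\text{ omitted}}\|u_R-\mathrm{Id}\|,
$$
which tends to $0$ along an exhaustion. Thus $M(g,h)=\lim M(R_1^-,R_1^+)\cdots M(R_p^-,R_p^+)$, and likewise for $\rho_0$.

Apply $\wedge^k$ and expand these finite products. For $\rho_0$ all terms are nonnegative, so the series converges to $\wedge^kM_0(g,h)$ by monotone convergence. Dominated convergence then gives (3). ∎

## 4. Domination

Fix a plaque $P$. For $\gamma\ne1$ put $Q=\gamma P$. This differs from $P$ because $\Gamma$ is torsion-free. Let $Z=\operatorname{diag}z(P,Q)$, scaled to have determinant $1$. By (1) we may take $Z_0=|Z|$.

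The matrix $s_{g_Q}Z$ takes $E,F$ to the flags at two vertices of $Q$, and takes $(1,\dots,1)$ into the line of the third flag. Hence $t=\rho(\gamma)^{-1}s_{g_Q}Z$ does the same for $P$. So both $s$ and $t$ lie in a finite set independent of $\gamma$, and
$$
\rho(\gamma)=s\,M(g_P,g_Q)\,Z\,t^{-1}.
$$
The same holds for $\rho_0$. Consequently there is a constant $C_P$ such that, for all $\gamma\neq1$ and $b>0$,
$$
|\wedge^kM(g_P,g_Q)|\le b\,\wedge^kM_0(g_P,g_Q)
\quad\Longrightarrow\quad
\|\wedge^k\rho(\gamma)\|\le C_P\,b\,\|\wedge^k\rho_0(\gamma)\|. \tag{5}
$$
By (4) we can always take $b=1$. Apply this to the powers of $\gamma$ and use Gelfand's formula
$$
\ell_\rho^k(\gamma)=\lim_{p\to\infty}\tfrac1p\log\|\wedge^k\rho(\gamma^p)\|.
$$
We get $\ell^k_\rho(\gamma)\le\ell^k_{\rho_0}(\gamma)$ for all $\gamma$, including closed leaves. The case $d=0$ of the next lemma completes the proof of part (a).

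**Lemma 3.** *Let $d\ge0$. If $\ell^k_\rho(\gamma)\le\ell^k_{\rho_0}(\gamma)-d$ for all $1\le k<n$, then $\ell_\rho(\gamma)\le\ell_{\rho_0}(\gamma)-d/\sqrt n$ for $\ell=\ell^H$ and $\ell=\ell^X$.*

*Proof.* For $\ell^H=\ell^1+\ell^{n-1}$ this is clear. Put $v=\kappa_\rho(\gamma)$, $w=\kappa_{\rho_0}(\gamma)$ and $\sigma=v+w$. Summation by parts gives
$$
\|w\|^2-\|v\|^2=\sum_{k<n}\big(\ell^k_{\rho_0}(\gamma)-\ell^k_\rho(\gamma)\big)(\sigma_k-\sigma_{k+1})\ge d(\sigma_1-\sigma_n)\ge\frac{d}{\sqrt n}\big(\|v\|+\|w\|\big).
$$
The last step uses $|v_i|\le v_1-v_n$ and $|w_i|\le w_1-w_n$, which hold because both vectors have sum zero. Divide by $\|v\|+\|w\|$. If this number vanishes, then $d=0$ and there is nothing to prove. ∎

## 5. The equality case

From now on $\rho$ is not conjugate to $\rho_0$.

**Lemma 4.** *There are distinct leaves $g',h'$ and $q\in(0,1)$ with the following property. Whenever $\eta\in\Gamma$ and $\eta g'<\eta h'$ are separating leaves for a pair of plaques, the matrices of that pair satisfy*
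$$
|\wedge^kM(\eta g',\eta h')|\le q\,\wedge^kM_0(\eta g',\eta h')\qquad(1\le k<n).
$$

*Proof.* **Choice of leaves.** By (1), some coordinate of $\rho$ is not a positive real number. It belongs to one plaque or to a pair of plaques. The geodesic flow is topologically transitive, so there is a geodesic through the interiors of these plaques whose two half-orbits are both dense in $T^1S$. Each half makes infinitely many left turns and infinitely many right turns.

We can therefore choose leaves $g'<g<h<h'$ crossed by this geodesic such that:

- the chosen plaques lie between $g$ and $h$;
- each of $[g',g]$ and $[h,h']$ splits into $n^2$ consecutive intervals, each containing both a left turn and a right turn.

Define the frames using plaques $P$ before $g'$ and $Q$ after $h'$ on the geodesic.

Any $k$-subset can be changed into any other by at most $n^2$ moves $i\leftrightarrow i+1$, and each of the $n^2$ intervals offers every move. So by Lemma 2, all entries of $\wedge^kM_0(g',g)$ and $\wedge^kM_0(h,h')$ are positive.

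**For each $k$, inequality (4) on $[g,h]$ is strict in some entry.** Suppose not. Then in each entry of (3), all nonzero terms have the same argument.

Fix $i$. Choose a $k$-subset $J$ containing $i+1$ but not $i$, and let $e_I=X_ie_J$. Then:

- every factor $x_i(m)$ contributes the term $m$ to the entry $(I,J)$;
- every factor $y_i(m')$ contributes the term $m'$ to the entry $(J,I)$;
- any two such factors together contribute $mm'$ to the entry $(I,I)$ or $(J,J)$, and both of these entries also contain the term $1$.

Hence there is a unit complex number $\theta_i$ such that $m=\theta_i|m|$ for all factors $x_i(m)$, and $m'=\theta_i^{-1}|m'|$ for all factors $y_i(m')$.

Choose a diagonal matrix $\Theta$ with $\Theta_{ii}/\Theta_{i+1,i+1}=\theta_i$ for all $i$. Lemma 2 for the first exterior power gives $M(g,l)=\Theta M_0(g,l)\Theta^{-1}$ for all $g\le l\le h$. Equivalently,
$$
s_l\,\Theta=A\,s_l^0,\qquad\text{where }A=s_g\Theta(s_g^0)^{-1}.
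$$
So the single matrix $A$ takes the $\rho_0$-flags of all these leaves to their $\rho$-flags. It also conjugates $\Sigma_0(l',l)=s^0_{l'}(s^0_l)^{-1}$ to $\Sigma(l',l)=s_{l'}s_l^{-1}$. Thus $\rho$ and $\rho_0$ have the same coordinates for all plaques, and all pairs of plaques, between $g$ and $h$. This contradicts our choice of a non-positive coordinate.

**Strictness in every entry.** By (4), the difference $\wedge^kM_0(g',h')-|\wedge^kM(g',h')|$ is at least
$$
\wedge^kM_0(g',g)\,\Big(\wedge^kM_0(g,h)-|\wedge^kM(g,h)|\Big)\,\wedge^kM_0(h,h').
$$
The outer factors have positive entries, and the middle one is nonnegative and nonzero. So every entry of the product is positive. There are finitely many entries and finitely many $k$, so some $q<1$ works for $\eta=1$ and the pair $(P,Q)$.

**Invariance.** Suppose that $\eta g'<\eta h'$ separate a pair $(P',Q')$, with frames $s'$. By (S1) and equivariance, $s'_{\eta l}=\rho(\eta)s_lD$ for $g'\le l\le h'$, where $D$ is diagonal and independent of $l$. The new transition matrix is therefore $D^{-1}M(g',h')D$.

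For a plaque $R$ between $g'$ and $h'$, the vector $z(P',\eta R)$ is proportional to $D^{-1}z(P,R)$. The same holds for $\rho_0$, so by (1) the matrix $D_0$ is proportional to $|D|$. The inequality is therefore preserved. ∎

For a function $f$ on $T^1S$ and $\gamma\neq 1$, write $\int_\gamma f$ for its integral along the closed geodesic of $\gamma$, counted with multiplicity.

**Proposition 5.** *There is a smooth function $f\ge0$ on $T^1S$, not identically zero, such that for each of our lengths $\ell$ and all $\gamma\ne1$,*
$$
\ell_\rho(\gamma)\le\ell_{\rho_0}(\gamma)-\int_\gamma f .
$$

*Proof.* Choose $\tau>0$ and a nonempty open set $U\subset T^1\mathbb H^2$ such that every geodesic segment of length $\tau$ with initial vector in $U$ crosses $g'$ and then $h'$ in its interior. Choose a smooth nonzero $\psi:T^1S\to[0,1]$ supported in the projection of $U$.

Put $a=\tau^{-1}\int_\gamma\psi$. We claim that
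$$
\ell^k_\rho(\gamma)\le\ell^k_{\rho_0}(\gamma)-a\log(1/q).
$$
If $a=0$, this is part (a). Otherwise the axis of $\gamma$ is not a leaf, so it contains a point $o$ in the interior of a plaque $P$.

Parametrize $[o,\gamma^po]$ by arclength. Consider the times, at least $\tau$ before the end, at which the tangent vector lies in $\Gamma U$. They have measure at least $(pa-1)\tau$. By averaging, some arithmetic progression of step $\tau$ contains at least $pa-1$ of them. So the segment crosses at least $pa-1$ translates of the pair $g',h'$, one after another.

Let $Q=\gamma^pP$, and cut $M(g_P,g_Q)$ at these leaves. Use Lemma 4 on the translates and (4) on the remaining pieces. Then (5) applies to $\gamma^p$ with $b=q^{pa-1}$, and Gelfand's formula proves the claim.

By Lemma 3, the function $f=\dfrac{\log(1/q)}{\tau\sqrt n}\,\psi$ works. ∎

## 6. Counting

Let $\mathcal M$ be the space of flow-invariant probability measures on $T^1S$, and let $\operatorname{Ent}(\mu)$ be the entropy of $\mu\in\mathcal M$. We use two standard facts, neither of which involves bending.

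**(F1)** For each $k$ there is a positive Hölder function $r_k$ on $T^1S$ with $\ell^k_{\rho_0}(\gamma)=\int_\gamma r_k$ for all $\gamma\ne1$. This is [BCLS, §4] applied to $\wedge^k\rho_0$, which is projective Anosov by [L]. See also [PS, §3].

**(F2)** For a positive Hölder function $r$ on $T^1S$,
$$
\delta(r):=\lim_{L\to\infty}\frac1L\log\#\Big\{[\gamma]:\int_\gamma r\le L\Big\}=\max_{\mu\in\mathcal M}\frac{\operatorname{Ent}(\mu)}{\mu(r)}\in(0,\infty).
$$
The maximum is attained at a measure of full support, the equilibrium state of $-\delta(r)r$. See [BR, §3] and [S, §§2 and 4]. Including non-primitive classes changes the count by a factor $O(L)$, so it does not affect the limit.

Suppose that a positive Hölder function $r$ satisfies
$$
\int_\gamma r\le\ell_{\rho_0}(\gamma)\ \text{ for all }\gamma\neq1,
\qquad
\liminf_{L\to\infty}\frac1L\log\#\{[\gamma]:\ell_{\rho_0}(\gamma)\le L\}\ge\delta(r). \tag{6}
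$$
For $\ell^k$ we can take $r=r_k$, and for $\ell^H$ we can take $r=r_1+r_{n-1}$. If $\rho_0$ is $n$-Fuchsian, then $\ell^X_{\rho_0}$ is a constant multiple of $\ell^H_{\rho_0}$, and we take that multiple of $r_1+r_{n-1}$. In all these cases (6) holds with equalities. Section 7 supplies $r$ in the remaining case.

*Proof of (b).* Let $f$ be as in Proposition 5, and let $\mu$ be the fully supported measure that realizes $\delta(r+f)$. Then $\mu(f)>0$ and $\operatorname{Ent}(\mu)>0$, so
$$
\delta(r+f)=\frac{\operatorname{Ent}(\mu)}{\mu(r)+\mu(f)}<\frac{\operatorname{Ent}(\mu)}{\mu(r)}\le\delta(r).
$$
Choose $\beta\in(0,1)$ with $(1+\beta)\,\delta(r+f)<\delta(r)$.

By Proposition 5, a class counted in the numerator of (b) has $\int_\gamma f<\beta L$, and hence $\int_\gamma(r+f)\le(1+\beta)L$. So the numerator grows at exponential rate at most $(1+\beta)\,\delta(r+f)$. By (6), the denominator grows at rate exactly $\delta(r)$. This gives the bound $e^{-cL}$.

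In particular, for large $L$, at least half of the classes with $\ell_{\rho_0}\le L$ have $\ell_\rho\le(1-\beta)L$. So the entropy of $\ell_\rho$ is at least $\delta(r)/(1-\beta)$, whereas that of $\ell_{\rho_0}$ is $\delta(r)$. ∎

## 7. Translation length for an arbitrary Hitchin representation

It remains to find $r$ satisfying (6) for $\ell^X$ and general $\rho_0$. We replace the Euclidean norm by a tangent linear form, an idea familiar from the work of Quint and Sambarino on growth indicators.

Let $|\gamma|$ be the hyperbolic length of $\gamma$, and let $\mu_\gamma\in\mathcal M$ be its orbit measure. Recall that $\operatorname{Ent}$ is affine and upper semicontinuous on the compact space $\mathcal M$. We also use Kifer's large deviation lower bound [K]: for every weak-\* neighbourhood $O$ of any $\mu\in\mathcal M$,
$$
\liminf_{t\to\infty}\frac1t\log\#\{[\gamma]:|\gamma|\le t,\ \mu_\gamma\in O\}\ge\operatorname{Ent}(\mu). \tag{7}
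$$
In particular, orbit measures are dense in $\mathcal M$.

Define $\Phi:T^1S\to\mathbb R^n$ by $\Phi_1+\dots+\Phi_k=\sqrt2\,r_k$ for $k<n$ and $\Phi_1+\dots+\Phi_n=0$. Then $\int_\gamma\Phi=\sqrt2\,\kappa_{\rho_0}(\gamma)$, so
$$
\ell^X_{\rho_0}(\gamma)=|\gamma|\,\|\mu_\gamma(\Phi)\|.
$$
Each vector $\mu(\Phi)$ is nonzero because $r_1>0$. Its coordinates are non-increasing, by the density of orbit measures.

Let $\mu_*$ maximize $\operatorname{Ent}(\mu)/\|\mu(\Phi)\|$, and call the maximum $H$. Put
$$
\nu=\frac{\mu_*(\Phi)}{\|\mu_*(\Phi)\|},\qquad
r=\langle\nu,\Phi\rangle=\sqrt2\sum_{k<n}(\nu_k-\nu_{k+1})\,r_k .
$$
The function $r$ is positive and Hölder, and $\int_\gamma r\le\ell^X_{\rho_0}(\gamma)$ by Cauchy–Schwarz.

For $\mu\in\mathcal M$ and $t\in[0,1]$, let $\mu_t=(1-t)\mu_*+t\mu$. The function $\operatorname{Ent}(\mu_t)-H\|\mu_t(\Phi)\|$ is nonpositive and vanishes at $t=0$. Its right derivative there is $\operatorname{Ent}(\mu)-H\mu(r)$, which must therefore be nonpositive. By (F2), $\delta(r)\le H$.

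Finally, let $B>\|\mu_*(\Phi)\|$. Apply (7) to $\mu_*$, with $O=\{\mu:\|\mu(\Phi)\|<B\}$ and $t=L/B$. All the classes counted there have $\ell^X_{\rho_0}\le L$, so the lower limit in (6) is at least $\operatorname{Ent}(\mu_*)/B$. Letting $B$ decrease to $\|\mu_*(\Phi)\|$ shows that it is at least $H\ge\delta(r)$. This proves (6) and completes the proof of the theorem. ∎
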